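\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Area}{Area}
\newcommand{\F}{\mathbb{F}_7}
\newcommand{\Z}{\mathbb{Z}}

\title{Non-positive surface curvature and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F10, 57K20}
\keywords{Weight test, surface curvature, non-positive immersions, word problem}

\begin{document}

\begin{abstract}
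We construct a finite 2-complex which passes the weight test, with every angle equal to $\pi/2$ or $\pi$, and whose fundamental group has unsolvable word problem. This disproves Wilton's conjecture that non-positive surface curvature implies a solvable word problem.

\medskip

\noindent\textsc{R\'esum\'e.} Nous construisons un 2-complexe fini qui satisfait au test des poids, avec des angles tous \'egaux \`a $\pi/2$ ou $\pi$, et dont le groupe fondamental a un probl\`eme des mots ind\'ecidable. Ceci r\'efute une conjecture de Wilton.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{gersten87}, Gersten formulated the following curvature condition, which extends a test of Sieradski \cite{sieradski}; see also Pride \cite{pride}. We only need it for non-negative weights.

\begin{definition}[Weight test]\label{def:weight}
A combinatorial 2-complex \emph{passes the weight test} if the corners of its 2-cells can be given non-negative angles so that
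\begin{enumerate}[label=(\roman*)]
\item the angles of each $n$-sided 2-cell sum to at most $(n-2)\pi$, and
\item each immersed circle in the link of a vertex has total angle at least $2\pi$.
\end{enumerate}
\end{definition}

A complex which passes the weight test is aspherical \cite{gersten87}. Its subcomplexes also pass, so it satisfies Whitehead's asphericity conjecture \cite{whitehead}. A later condition of this kind is Wise's \emph{non-positive immersions} property (NPI), which asks that every compact connected complex immersed in $X$ be simply connected or have non-positive Euler characteristic \cite{wise22}. Fisher \cite{fisher} and Chemtov--Wise \cite{chemtovwise} showed that even contractible complexes can fail to have NPI. Here we are concerned with the opposite direction: how much does such a curvature condition force on the fundamental group?

Wilton \cite{wilton} placed the two conditions in a common framework. His invariant $\rho_+(X)$ tests $X$ against all irreducible complexes, and $\rho_+(X)\le 0$ implies NPI. His invariant $\sigma_+(X)$ tests $X$ against surfaces only.

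\begin{definition}[Surface curvature]\label{def:sigma}
Let $S$ be a closed cellulated surface. Let $S\to X$ be a map which is combinatorial on 1-skeleta and sends each face onto a 2-cell, possibly branched at its centre. Write $\Area(S)$ for the sum of the degrees of the faces. The map is \emph{essential} if the projection of $S$ to its Stallings folding is a homotopy equivalence on 1-skeleta and a homeomorphism on the union of the open faces. The \emph{maximal surface curvature} of $X$ is
\[
\sigma_+(X)=\sup_{S\to X\text{ essential}}\frac{\Area(S)+\chi(S^{(1)})}{\Area(S)}.
\]
\end{definition}

The invariant is intended for \emph{irreducible} complexes. For this it is enough that every link be connected, have at least two vertices, and have no cut vertex and no vertex of valence one \cite{wilton}.

Irreducible complexes satisfy $\sigma_+\le 0$ if they are locally CAT(0), if they are $C(6)$, or if they are presentation complexes of torsion-free one-relator groups \cite{wilton}. The following conjecture would therefore unify three classical solutions of the word problem.

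\begin{conjecture}[Wilton \cite{wilton}]\label{conj:wilton}
If $X$ is a finite irreducible 2-complex with $\sigma_+(X)\le 0$, then $\pi_1X$ has solvable word problem.
\end{conjecture}

We show that the conjecture fails, and that it fails already for complexes which pass the weight test.

\begin{theorem}\label{thm:main}
There is a finite irreducible 2-complex $X$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ passes the weight test, each 2-cell having four angles $\pi/2$ and all its other angles $\pi$;
\item $\sigma_+(X)=0$; and
\item $\pi_1X$ has unsolvable word problem.
\end{enumerate}
\end{theorem}

Thus $X$ is made of rectangles and satisfies Gromov's link condition. All it lacks of a locally CAT(0) metric is a consistent choice of edge lengths, and the inconsistency can be made as small as one likes.

\begin{corollary}\label{cor:almost}
For every $\varepsilon>0$ there is a finite 2-complex whose fundamental group has unsolvable word problem, which satisfies the link condition, and which is made of Euclidean rectangles glued along segments of their sides by similarities of ratio between $(1+\varepsilon)^{-1}$ and $1+\varepsilon$.
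\end{corollary}

For $\varepsilon=0$ such a complex is locally CAT(0), and so its Dehn function is at most quadratic \cite{bh}.

The closest earlier result known to us is that of Collins--Miller \cite{collinsmiller}, who constructed a finite aspherical 2-complex with unsolvable word problem. For complexes of squares with horizontal and vertical sides, the link condition amounts to the tiles being determined by any one of their corners. Kari--Papasoglu \cite{karipapasoglu} built aperiodic tile sets of this kind, and Lukkarila \cite{lukkarila} showed that their tiling problem is undecidable. The associated groups are nevertheless CAT(0), so a computation can fill a disc only if its length is controlled by that of the boundary. Our task is to fit an arbitrarily long computation inside a short loop without creating any curvature.

The complex $X$ is aspherical and has $\sigma_+(X)=0$. It therefore does not bear on Wilton's companion conjectures, that $\sigma_+\le0$ implies asphericity and $\sigma_+<0$ implies hyperbolicity. Nor does it have NPI; see Remark \ref{rem:npi}.

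\section{Examples}\label{sec:examples}

The examples are built from counter machines. Such a machine has a finite set $Q$ of working states, a halting state, and two counters holding non-negative integers. It will be convenient to name the counters by the elements $2$ and $3$ of the field $\F$. Each $q\in Q$ concerns one counter $\lambda\in\{2,3\}$. It either \emph{increments} or \emph{decrements} that counter and passes to a specified state, or it \emph{tests} the counter and passes to one of two specified states according as the counter is zero or not. We may assume that each decrement is immediately preceded by a test showing the counter to be non-zero. A configuration is written $(q;m_2,m_3)$.

By Minsky \cite[Chapter 14]{minsky}, there is such a machine, with initial state $q_0$, for which the set
\begin{equation}\label{eq:halting}
\{m\ge 0 : \text{the machine halts when started at }(q_0;m,0)\}
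\end{equation}
is not recursive. We fix one, and add to $Q$ an otherwise unused incrementing state $p_0$ which passes to $q_0$.

\begin{definition}
A \emph{gate} is a map $(z,w)\mapsto(z',w')$ from $\F^2$ to itself such that each of the pairs $(z,w')$, $(z',w)$ and $(z',w')$ determines $(z,w)$.
\end{definition}

For non-zero $a,b\in\F$, the following linear maps are gates:
\begin{align*}
M_{a,b}&:\qquad w'=w+z,\qquad z'=aw'-bw=az+(a-b)w;\\
T_a&:\qquad w'=w,\qquad\phantom{{}+z}\; z'=az+w.
\end{align*}
Up to normalisation, the $M_{a,b}$ are the bireversible automata studied by Skipper--Steinberg \cite{skippersteinberg}.

To a state $q\in Q$ concerning the counter $\lambda$ we attach the gate $M_{1,1/\lambda}$ if $q$ increments, $M_{1/\lambda,1}$ if $q$ decrements, and $T_{1/\lambda}$ if $q$ tests. For $z\in\F$ let $\nu(q,z)$ be the state following $q$. If $q$ tests, this means the state specified for a zero counter when $z\neq0$, and the other state when $z=0$.

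\begin{construction}\label{constr:X}
For each $i\in\Z/4$ take letters
\[
f_i,\qquad d_i[w]\quad(w\in\F),\qquad c_i[q,z]\quad(q\in Q,\ z\in\F).
\]
Take also four letters $s_0,s_1,k_0,k_1$, whose indices are read modulo $2$. Call a letter \emph{horizontal} if its index is even and \emph{vertical} if its index is odd.

Let $X$ be the presentation complex on these letters with one 2-cell for each of the relations in Table \ref{tab:relations}, where $i\in\Z/4$, $p,q\in Q$ and $z,w\in\F$. A commutation relation which is listed more than once is imposed only once. Put $G=\pi_1X$.
\end{construction}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||l|l|}\hline
Type & Relation & Letters at right angles\\\hline
1a & $c_i[p,z]\cdot c_{i+1}[q,0]\,f_{i+1}\,d_{i+1}[0]\,s_{i+1}=s_{i+1}\cdot c_i[p,z]$ & $\{c_i,s_{i+1}\}$, $\{c_i,c_{i+1}\}$\\
 & \quad if $q=\nu(p,z)$ is a working state & \\
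1b & $c_i[p,z]\cdot s_{i+1}=s_{i+1}\cdot c_i[p,z]$ & $\{c_i,s_{i+1}\}$\\
 & \quad if $\nu(p,z)$ is the halting state & \\\hline
2 & $f_i\cdot f_{i+1}^7=f_{i+1}\cdot f_i$ & $\{f_i,f_{i+1}\}$\\
 & $f_i\cdot d_{i+1}[0]^7=d_{i+1}[0]\cdot f_i$ & $\{f_i,d_{i+1}\}$\\\hline
3 & $d_i[w]\cdot c_{i+1}[q,z']=c_{i+1}[q,z]\cdot d_i[w']$ & $\{d_i,c_{i+1}\}$\\
 & \quad where $(z,w)\mapsto(z',w')$ under the gate of $q$ & \\\hline
4 & $d_i[z]\cdot d_{i+1}[w']=d_{i+1}[w]\cdot d_i[z']$ & $\{d_i,d_{i+1}\}$\\
 & \quad where $(z,w)\mapsto(z',w')$ under $M_{1,-1}$ & \\\hline
5 & $f_i$ commutes with $c_{i+1}[q,0]$ and with $s_{i+1}$ & $\{f_i,c_{i+1}\}$, $\{f_i,s_{i+1}\}$\\
 & $d_i[w]$ commutes with $f_{i+1}$ and with $s_{i+1}$ & $\{d_i,f_{i+1}\}$, $\{d_i,s_{i+1}\}$\\
 & $s_0$ commutes with $s_1$ & $\{s_0,s_1\}$\\\hline
6 & $k_0$ commutes with every vertical letter & pairs containing $k_0$\\
 & $k_1$ commutes with every horizontal letter & pairs containing $k_1$\\\hline
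\end{tabular}
\medskip
\caption{The relations of $G$. The last column omits the labels in brackets.}
\label{tab:relations}
\end{table}

Each relation can be written as $HV'=VH'$, where $H,H'$ are non-empty positive words in horizontal letters and $V,V'$ are non-empty positive words in vertical letters. We picture its 2-cell as a rectangle with bottom $H$, top $H'$, left side $V$ and right side $V'$, all edges pointing rightwards or upwards. Its four corners receive the angle $\pi/2$, and the corners in the interior of a side receive the angle $\pi$.

\begin{proposition}\label{prop:weight}
With these angles, $X$ passes the weight test.
\end{proposition}

\begin{proof}
Condition (i) of Definition \ref{def:weight} holds with equality. The link of the unique vertex of $X$ has two vertices for each letter, its initial and its terminal germ. An angle $\pi/2$ joins a horizontal germ to a vertical one. An angle $\pi$ joins a terminal germ to an initial germ, both horizontal or both vertical, and in particular is not a loop. So a closed path uses an even number of right angles, and an immersed circle of total angle less than $2\pi$ must consist of two different right angles joining the same two germs.

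The two germs tell us whether such a corner is at the bottom left, bottom right, top left or top right of its 2-cell. It therefore suffices to check that this position and the two letters determine the 2-cell. Since $i+1\neq i-1$ in $\Z/4$, the last column of Table \ref{tab:relations} shows that the two letters determine the type, counting 1a and 1b together, and the index $i$. In type 1 the letter $c_i[p,z]$ then determines the relation. In types 2, 5 and 6 the pair of letters does. In types 3 and 4 the corner displays the state $q$ if there is one, a known one of $z,z'$, and a known one of $w,w'$. These determine $(z,w)$ by the definition of a gate.
\end{proof}

The next statement is the usual Gauss--Bonnet argument; compare \cite{wilton}.

\begin{proposition}\label{prop:sigma}
The complex $X$ is irreducible and $\sigma_+(X)=0$.
\end{proposition}

\begin{proof}
Both germs of $k_0$ are adjacent to every vertical germ, and both germs of $k_1$ are adjacent to every horizontal germ. Hence the link has no vertex of valence one, is connected, and stays connected when any vertex is removed. So $X$ is irreducible.

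Let $S\to X$ be essential, where $S$ has $v$ vertices and $e$ edges. Two distinct corners at a vertex of $S$ cannot map to the same corner of $X$, since folding would identify them. The link of each vertex of $S$ therefore immerses in the link of $X$, and the angles of $S$ sum to at least $2\pi v$. A face of degree $r$ over an $n$-sided 2-cell has $rn$ sides and angle sum $r(n-2)\pi$. Summing over the faces gives
\[
2\pi v\le 2\pi e-2\pi\Area(S),
\]
that is, $\Area(S)+\chi(S^{(1)})\le0$. Equality holds for the embedded torus on $k_0$ and $k_1$.
\end{proof}

\begin{remark}\label{rem:npi}
The letters $s_0,k_0,s_1,k_1$ span a product of two roses, with Euler characteristic $1$ and fundamental group $F_2\times F_2$. So $X$ does not have NPI. The relations among the four letters $f_i$ are those of Higman's group \cite{higman}, with exponent $7$.
\end{remark}

\section{Generating diagrams}\label{sec:diagrams}

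We now turn each halting computation into a van Kampen diagram over $X$. We first describe the pieces from which it is assembled.

A \emph{rectangle} is a disc diagram obtained from 2-cells of types 1--5 by repeatedly pasting two rectangles together, either side by side or one above the other, along an entire side carrying the same word. No piece is rotated or reflected. We write $|R|$ for the number of 2-cells of a rectangle $R$, and call its bottom and left sides its \emph{initial sides}. Filling in a rectangle from its initial sides is an instance of subword reversing \cite{dehornoy}.

Say that a word $A$ \emph{carries} $B$ to $B'$ if there is a rectangle with initial sides $A$ and $B$ in which the side opposite $B$ is labelled $B'$. Here $A$ may be horizontal or vertical. A relation displayed in Table \ref{tab:relations} as $a\cdot B'=b\cdot a'$ says that the letter $a$ carries $b$ to $B'$, and emerges as $a'$. It can then cross a further letter, and so on along a whole word. If $A_1$ carries $B$ to $B'$ and $A_2$ carries $B'$ to $B''$, then $A_1A_2$ carries $B$ to $B''$.

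A letter crossing a word by relations of type 3 or 4 runs a gate along a sequence. Identify $(w_0,\dots,w_{n-1})\in\F^n$ with the polynomial $w(t)=\sum w_jt^j$.

\begin{lemma}\label{lem:gate}
Suppose that a gate sends $(z_j,w_j)$ to $(z_{j+1},w'_j)$ for $0\le j<n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the gate is $M_{a,b}$, then $(1-at)\,w'(t)\equiv z_0+(1-bt)\,w(t)\pmod{t^n}$.
\item If the gate is $T_a$ and $z_0=0$, then $w'=w$ and $z_n=a^{n-1}w(1/a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $w'_0-w_0=z_0$ and $w'_{j+1}-w_{j+1}=z_{j+1}=aw'_j-bw_j$, which is the congruence read coefficient by coefficient. In (ii), induction gives $z_n=\sum_j a^{n-1-j}w_j$.
\end{proof}

We store the counters as the multiplicities of two roots of a polynomial.

\begin{definition}
A word
\begin{equation}\label{eq:code}
U=c_i[p,z]\;f_i^{\,n}\;d_i[u_0]\cdots d_i[u_{n-1}]
\end{equation}
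is a \emph{code of index $i$} for the configuration $(q;m_2,m_3)$ if $q=\nu(p,z)$, and the polynomial $u(t)$ is non-zero, vanishes at $t=1$, and vanishes to order exactly $m_\lambda$ at $t=\lambda$ for $\lambda=2,3$.
\end{definition}

The next proposition is the heart of the construction. A code expands a single letter into the code of the next configuration, and reproduces that letter for later use.

\begin{proposition}\label{prop:step}
Let $U$ be a code of index $i$ for a non-halting configuration occurring in a run of the machine. Then there is a code $U'$ of index $i+1$ for the next configuration such that $U$ carries $s_{i+1}$ to $U's_{i+1}$.
\end{proposition}

\begin{proof}
Write $U$ as in \eqref{eq:code}, let $q=\nu(p,z)$, and put $N=7^n$. By type 1a, the first letter of $U$ carries $s_{i+1}$ to $c_{i+1}[q,0]\,f_{i+1}\,d_{i+1}[0]\,s_{i+1}$. By types 2 and 5, the word $f_i^n$ carries this to
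\begin{equation}\label{eq:blank}
c_{i+1}[q,0]\;f_{i+1}^{\,N}\;d_{i+1}[0]^N\;s_{i+1}.
\end{equation}
Now let the letters $d_i[u_0],\dots,d_i[u_{n-1}]$ cross \eqref{eq:blank} in turn. They cross its four blocks by relations of types 3, 5, 4 and 5 respectively, so only the first and third blocks have any effect.

\emph{The first block executes the instruction.} The gate of $q$ is run along $u$ from $z_0=0$. This replaces $c_{i+1}[q,0]$ by $c_{i+1}[q,z_n]$ and each $d_i[u_j]$ by some $d_i[u'_j]$. Let $\lambda$ be the counter which $q$ concerns. By Lemma \ref{lem:gate},
\[
u'(t)=\frac{1-t/\lambda}{1-t}\,u(t),\qquad
u'(t)=\frac{1-t}{1-t/\lambda}\,u(t)\qquad\text{or}\qquad u'(t)=u(t)
\]
according as $q$ increments, decrements or tests. The lemma gives the first two formulas only modulo $t^n$. They hold exactly because their right-hand sides are polynomials of degree $\deg u<n$: we have $u(1)=0$ always, and $u(\lambda)=0$ when $q$ decrements. So $u'\ne0$, and its orders of vanishing at $2$ and $3$ are the new values of the counters. If $q$ tests, then $z_n\neq0$ if and only if $u(\lambda)\neq0$, that is, if and only if $m_\lambda=0$. In every case $\nu(q,z_n)$ is the next state.

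\emph{The third block copies the counters.} Let $v^{(j)}\in\F^N$ be the sequence of labels on this block after $j$ letters have crossed it, so that $v^{(0)}=0$. The letter $d_i[u'_j]$ runs the gate $M_{1,-1}$ along $v^{(j)}$ from the initial value $u'_j$. By Lemma \ref{lem:gate},
\[
(1-t)\,v^{(j+1)}\equiv u'_j+(1+t)\,v^{(j)}\pmod{t^N}.
\]
As $N$ is a power of the characteristic, $(1-t)^N=1-t^N\equiv1$. Solving the recurrence, we find that $v=v^{(n)}$ is given by
\begin{equation}\label{eq:copy}
v(t)=\sum_{j=0}^{n-1}u'_j\,(1+t)^{n-1-j}(1-t)^{N-n+j}
=(1-t)^{N-n}(1+t)^{n-1}\,u'\!\left(\frac{1-t}{1+t}\right).
\end{equation}
This is again an equality, since the sum has degree less than $N$. Thus $v\neq0$, and $v(1)=0$ because $N>n$. The M\"obius transformation $t\mapsto(1-t)/(1+t)$ fixes the roots of $t^2+2t-1$, which in $\F$ are $2$ and $3$, and neither $1-t$ nor $1+t$ vanishes at these points. By \eqref{eq:copy}, $v$ and $u'$ therefore vanish to the same orders at $2$ and at $3$.

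Altogether $U$ carries $s_{i+1}$ to $U's_{i+1}$, where
\[
U'=c_{i+1}[q,z_n]\;f_{i+1}^{\,N}\;d_{i+1}[v_0]\cdots d_{i+1}[v_{N-1}]
\]
is a code for the next configuration.
\end{proof}

For $m\ge0$, let $W_m$ be the word \eqref{eq:code} with $i=0$, $(p,z)=(p_0,0)$, $n=m+2$ and $u(t)=(1-t)(t-2)^m$. It is a code for $(q_0;m,0)$.

\begin{proposition}\label{prop:rectangle}
If the machine started at $(q_0;m,0)$ halts after $T$ steps, then there is a rectangle $R$ with bottom $W_ms_0$, left side $s_1$, and $|R|>T$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:step} gives codes $U_0=W_m,U_1,\dots,U_T$ for the successive configurations, where $U_j$ has index $j$ modulo $4$. We show by downward induction on $j$ that there is a rectangle $R_j$ with initial sides $U_js_j$ and $s_{j+1}$, and with $|R_j|>T-j$.

Every letter of $U_Ts_T$ commutes with $s_{T+1}$ by a relation of type 1b or 5, which gives $R_T$. Let $j<T$. There is a rectangle with initial sides $U_j$ and $s_{j+1}$ in which the side opposite $s_{j+1}$ reads $U_{j+1}s_{j+1}$. This word is one initial side of $R_{j+1}$, the other being $s_{j+2}=s_j$. Pasting the two rectangles along it gives $R_j$. Take $R=R_0$.
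\end{proof}

The top and right sides of $R$ are very long. The letters $k_0$ and $k_1$ allow us to hide them by joining four reflected copies of $R$, much as the last stable letter does in the Boone--Britton construction \cite{britton}. Writing $[a,b]=aba^{-1}b^{-1}$, put
\[
g_m=s_1^{-1}W_ms_0,\qquad \omega_m=[\,k_1,\;g_mk_0g_m^{-1}\,].
\]
We bound the area of $\omega_m$ from below homologically, following Gersten \cite{gersten92}.

\begin{proposition}\label{prop:area}
If the machine started at $(q_0;m,0)$ halts after $T$ steps, then $\omega_m=1$ in $G$, and every expression of $\omega_m$ as a product of conjugates of relators and their inverses has more than $4T$ factors.
\end{proposition}

\begin{proof}
Let $F$ be the free group on the letters and let $K$ be the kernel of $F\to G$. For $g\in F$ write $\bar g=x^{e_0}y^{e_1}$, where $e_0$ and $e_1$ are the exponent sums of $k_0$ and $k_1$ in $g$. This monomial depends only on the image of $g$ in $G$. For a 2-cell or a rectangle $P$ with sides $H,V,H',V'$ as in Section \ref{sec:examples}, put $\partial P=HV'H'^{-1}V^{-1}\in K$.

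By Proposition \ref{prop:weight}, $X$ is aspherical. So $K/[K,K]=H_1(\tilde X^{(1)})\cong C_2(\tilde X)$ is the free $\Z G$-module on the 2-cells. Hence there is a homomorphism
\[
\theta:K\to\Z[x^{\pm1},y^{\pm1}],\qquad\text{with}\qquad\theta(grg^{-1})=\bar g\,\theta(r)\quad(g\in F,\ r\in K),
\]
which sends $\partial P$ to $1$ for each 2-cell $P$ of types 1--5, and to $0$ for each 2-cell of type 6. If a word is a product of $A$ conjugates of relators and their inverses, then the absolute values of the coefficients of its image under $\theta$ sum to at most $A$.

If a rectangle $P$ is pasted from $P_1$ and $P_2$, then $\partial P$ is a product of a conjugate of $\partial P_1$ and a conjugate of $\partial P_2$, by words involving neither $k_0$ nor $k_1$. Therefore $\theta(\partial P)=|P|$ for every rectangle $P$.

Let $R$ be the rectangle of Proposition \ref{prop:rectangle}, with top $H'$ and right side $V'$, and set
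\[
r=s_1^{-1}(\partial R)\,s_1\in K,\qquad h=H'V'^{-1}\,k_0\,V'H'^{-1}.
\]
In $F$ we have $g_m=rH'V'^{-1}$, so $g_mk_0g_m^{-1}=rhr^{-1}=[r,h]\,h$ and
\[
\omega_m=\bigl(k_1[r,h]k_1^{-1}\bigr)\cdot[k_1,h]\cdot[r,h]^{-1}.
\]
The word $[k_1,h]$ is a consequence of the relations of type 6 alone, because these make $k_0$ commute with $V'$, and $k_1$ with $H'$ and $k_0$. So it lies in $K$ and is killed by $\theta$. Also $[r,h]\in K$, and since $\bar h=x$ we have $\theta([r,h])=(1-x)|R|$. It follows that $\omega_m\in K$ and
\[
\theta(\omega_m)=(y-1)(1-x)\,|R|.
\]
The absolute values of its coefficients sum to $4|R|>4T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:weight} and \ref{prop:sigma} give irreducibility and parts (i) and (ii). Suppose that $G$ has solvable word problem. Given $m$, compute $\omega_m$ and decide whether it is trivial in $G$. If it is not, then the machine does not halt, by Proposition \ref{prop:area}. If it is, find by enumeration an expression of $\omega_m$ as a product of conjugates of relators and their inverses, say with $A$ factors. By the same proposition, the machine halts if and only if it halts within $A$ steps. This decides membership in the set \eqref{eq:halting}, a contradiction.
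\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:almost}]
Fix $n\ge2$ and divide each edge of $X$ into $n$ parts. Each relation has the form $aB=ba'$ with $a,a',b$ single letters and $|B|\le7$. Cut its 2-cell into $n$ strips along arcs joining corresponding division points of $a$ and $a'$, and number the strips $0,\dots,n-1$ starting from the side $b$. Make the $j$th strip a Euclidean rectangle with sides $1/n$ and $|B|^{j/(n-1)}$.

Each part of an old edge then has length $1/n$ in every strip containing it. Each new arc has two lengths, whose ratio is at most $7^{1/(n-1)}$. The link of the old vertex is unchanged, and the link of a new vertex consists of paths of length $\pi$ between two points. So the link condition holds, and it remains to take $n$ large.
\end{proof}

\end{document}
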